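\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A short proof of the degree threshold for\\ nearly perfect matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge 3$ and $k/2<l\le k-1$. Lu, Yu, and Yuan showed that a $k$-uniform hypergraph $H$ on $n$ vertices with
$\delta_l(H)>\binom{n-l}{k-l}-\binom{n-l-m}{k-l}$ has a matching of size $m+1$, provided that $n$ is large and
\[
\frac nk-\mu n\le m\le \frac nk-1-\left(1-\frac lk\right)\left\lceil\frac{k-l}{2l-k}\right\rceil,
\]
where $\mu>0$ is a small constant. We give a short, self-contained proof, valid for all $0\le m\le n/k-1-(1-l/k)$. Two second moment computations replace the stability theorem for the Erd\H{o}s matching problem, the container theorem, and the R\"odl nibble. The main step is that the marginal contributions of the vertices to the matching number of a random induced subgraph form an approximate fractional vertex cover.
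\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ has a finite vertex set $V(H)$ and a set $E(H)$ of $k$-subsets of $V(H)$, called \emph{edges}. A \emph{matching} is a family of disjoint edges, and $\nu(H)$ is the largest size of a matching in $H$. The \emph{degree} of a set of vertices is the number of edges containing it, and $\delta_l(H)$ is the least degree of an $l$-set.

How large must $\delta_l(H)$ be to force a matching of a given size? For $l=1$, Bollob\'as, Daykin, and Erd\H{o}s \cite{BDE76} answered this for small matchings, and the case $k=3$ was settled for large $n=|V(H)|$ by K\"uhn, Osthus, and Treglown \cite{KOT13} and by Khan \cite{Kh13}. For $l=k-1$, the answer is due to R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS09} and Han \cite{Han15}. For the values of $l$ in between, H\`an, Person, and Schacht \cite{HPS09} gave an upper bound, and K\"uhn, Osthus, and Townsend \cite{KOT14} found the asymptotic answer when $l>k/2$ and the matching misses linearly many vertices. Lu, Yu, and Yuan \cite{LYY} obtained the exact threshold for $l>k/2$ and matchings that miss only a bounded number of vertices. We prove their theorem in the following form.

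\begin{theorem}\label{main}
Let $k,l$ be integers with $k\ge 3$ and $k/2<l\le k-1$, let $n$ be sufficiently large, and let $m$ be an integer with
\[
0\le m\le \frac nk-1-\left(1-\frac lk\right).
\]
Every $k$-graph $H$ on $n$ vertices with $\delta_l(H)>\binom{n-l}{k-l}-\binom{n-l-m}{k-l}$ satisfies $\nu(H)\ge m+1$.
\end{theorem}

Since $\lceil (k-l)/(2l-k)\rceil\ge 1$, this contains the main theorem of \cite{LYY}.\footnote{We take the range of $l$ from the abstract of \cite{LYY}. Theorem 1.1 there is printed with $d$ for $l$ and with the range ``$k/2<d<k-1$ (or $d=k-2$)''. For $k\ge5$ this lies within our range. The two remaining pairs cannot be intended: for $(k,d)=(4,2)$ the upper bound on $m$ is undefined, and for $(3,1)$ it allows $m+1>n/3$.}
The degree bound is sharp, as shown by the $k$-graph of all $k$-sets that meet a fixed $m$-set. The wider range of $m$ is also known: it is covered by the results of Chang, Ge, Han, and Wang \cite{CGHW}, who combine the extremal and non-extremal lemmas of \cite{LYY} with stronger absorbing lemmas. Our contribution is the proof.

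As in \cite{Han15,LYY}, we treat an extremal case directly and use absorption otherwise. Most of the work in \cite{LYY} goes into finding an almost perfect matching in the non-extremal case. That argument uses linear programming duality, a stability version of a theorem of Frankl \cite{Fr13}, hypergraph containers \cite{BMS15}, the two-round randomization of Alon {\it et al.}\ \cite{AFHRRS12}, and the Frankl--R\"odl theorem \cite{FR85}. We use two steps instead.
\begin{itemize}
\item Weight each vertex by the probability that it increases the matching number of a random induced subgraph. For a suitable sampling density, the total weight is not much more than $\nu(H)$, and almost every edge has weight nearly $1$ or more.
\item Show that the degree condition allows such weights to have total noticeably below $n/k$ only if they are concentrated, after normalization, on $n/k$ vertices. The other vertices then span few edges.
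\end{itemize}
The closest precedent for this outline is the work of Cao, Liu, and Zhang \cite{CLZ} on the Erd\H{o}s matching conjecture, continued by Chi, Sun, and Wang \cite{CSW}. They combine an approximate cover lemma with the equality case of a sharp tail inequality for sums of independent random variables. Their results hold in a much wider range than is needed here. In our range each of the two steps has a direct proof by a second moment computation, and we use none of the results just mentioned.

Section 2 deals with $k$-graphs that have a large sparse set, and Section 3 constructs the absorbing set. The two steps above are proved in Section 4 and combined in Section 5. Section 6 completes the proof of Theorem~\ref{main}.

We fix some notation. Throughout, $k$ and $l$ are as in Theorem~\ref{main}, and
\[
r=k-l,\qquad q=1-1/k.
\]
Thus $1\le r<l$. We write $H[X]$ for the subgraph induced by $X$, $e(H)$ for the number of edges, and $V(M)$ for the set covered by a matching $M$. For a function $w$ on vertices, $w(X)=\sum_{v\in X}w(v)$. A \emph{non-edge} is a $k$-set of vertices that is not an edge. The degree hypothesis of Theorem~\ref{main} says that
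\begin{equation}\label{D}
\text{every $l$-set lies in fewer than $\binom{n-m-l}{r}$ non-edges,}\tag{D}
\end{equation}
and the upper bound on $m$ says that $n\ge k(m+1)+r$. In Section 6 we reduce the theorem to the range
\begin{equation}\label{R}
k(m+1)+r\le n<k(m+2)+r.\tag{R}
\end{equation}
Under \eqref{D} and \eqref{R} we have $m=n/k-O(1)$ and $\delta_l(H)>m\binom{n-m-l}{r-1}=\Omega(n^r)$.

\section{Hypergraphs with a large sparse set}

We first treat the case in which $n-m$ vertices span few edges. The plan is the usual one (compare \cite{Han15,KOT13,LYY}): reclassify the vertices, correct the sizes of the two classes with a small matching, and cover the atypical vertices greedily. The final exchange along diagonals is the one in \cite[Lemma 2.2]{LYY}, and arguments of this kind go back to Daykin and H\"aggkvist \cite{DH81}.

\begin{lemma}\label{extremal}
There exists $\varepsilon>0$ such that the following holds for large $n$. If $H$ is an $n$-vertex $k$-graph, \eqref{D} and \eqref{R} hold, and $e(H[A])\le\varepsilon n^k$ for some $(n-m)$-set $A$, then $\nu(H)\ge m+1$.
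\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $n\to\infty$ and $e(H[A])=o(n^k)$. Asymptotic notation refers to this sequence, and the constants in $\Omega(\cdot)$ depend only on $k$. Fix $\alpha>0$ sufficiently small in terms of $k$, and let $B=V(H)\setminus A$. For a vertex $v$, let $f(v)$ count the edges $e\ni v$ with $e\setminus\{v\}\subseteq A$, and let $g(v)$ count the non-edges $e\ni v$ such that $e\setminus\{v\}$ has exactly one vertex in $B$. We claim that

\begin{itemize}
\item[(1)] $g(v)\le 2^kf(v)$ for every vertex $v$.
\end{itemize}
For any $l$-set $S$, at least $\binom{n-m-l}{r}$ of the $k$-sets $e\supseteq S$ satisfy $e\setminus S\subseteq A$. So by \eqref{D},
\[
|\{\text{non-edges } e\supseteq S: e\setminus S\not\subseteq A\}|\le|\{\text{edges } e\supseteq S: e\setminus S\subseteq A\}|.
\]
Sum this over the $l$-sets $S$ with $v\in S\subseteq A\cup\{v\}$. Each non-edge counted by $g(v)$ appears on the left, because $l-1\le k-2$. The right side sums to $\binom{k-1}{l-1}f(v)$. $\Box$

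\medskip

Let $W=\{v: f(v)\ge\alpha n^{k-1}\}$ and $U=V(H)\setminus W$. Call a $k$-set \emph{crossing} if it has exactly one vertex in $W$.

\begin{itemize}
\item[(2)] We have $|W\triangle B|=o(n)$, and there are $o(n^k)$ crossing non-edges. Every vertex lies in at least $\alpha n^{k-1}/2$ crossing edges, and in at most $2\alpha n^{k-1}$ edges of $H[U]$.
\end{itemize}
Since $f(A)=k\,e(H[A])=o(n^k)$, we have $|W\cap A|=o(n)$. By (1), the number of non-edges with exactly one vertex in $B$ is at most $g(A)=o(n^k)$. Each vertex of $B\setminus W$ lies in at least $\binom{|A|}{k-1}-\alpha n^{k-1}=\Omega(n^{k-1})$ of them, so $|B\setminus W|=o(n)$. This gives the first two assertions. It also shows that replacing $A,B$ by $U,W$ in the definitions of $f$ and $g$ changes their values by $o(n^{k-1})$, uniformly in $v$. Hence each $v\in W$ lies in at least $(\alpha-o(1))n^{k-1}$ crossing edges. Each $v\in U$ lies in at most $(\alpha+o(1))n^{k-1}$ edges of $H[U]$, and by (1), at most $(2^k\alpha+o(1))n^{k-1}$ of the $\Omega(n^{k-1})$ crossing sets through $v$ are non-edges. As $\alpha$ is small, (2) follows. $\Box$

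\medskip

Define the \emph{surplus} of a matching $M$ by $\sigma(M)=|M|+|W\setminus V(M)|-(m+1)$. Adding an edge $e$ to $M$ changes the surplus by $1-|e\cap W|$.

\begin{itemize}
\item[(3)] There is a matching $M$ with $|M|=o(n)$ and $0\le\sigma(M)\le r$.
\end{itemize}
Suppose first that $|W|=m-t$ with $t\ge0$, so $t=o(n)$. By \eqref{D}, every $l$-subset of $U$ has degree greater than
$\binom{n-m-l+t}{r}-\binom{n-m-l}{r}\ge t\binom{n-m-l}{r-1}$ in $H[U]$. Since $\alpha$ is small,
\[
e(H[U])>t\binom{n-m-l}{r-1}\binom{|U|}{l}\Big/\binom kl\ge kt\cdot 2\alpha n^{k-1}.
\]
By (2), no set of at most $kt$ vertices meets every edge of $H[U]$. So we can greedily choose $t+1$ disjoint edges in $U$, and they form a matching of surplus $0$.

Now suppose that $|W|>m$, so $0\le\sigma(\emptyset)=o(n)$. Start with $M=\emptyset$. While $\sigma(M)>r$, take an $l$-set outside $V(M)$ with exactly two vertices in $W$, extend it to an edge disjoint from $V(M)$, and add this edge to $M$. The edge has between $2$ and $r+2$ vertices in $W$, so the surplus drops by at least $1$ and stays nonnegative. Thus $|M|=o(n)$ throughout, and the extension always exists because $\delta_l(H)=\Omega(n^r)$. $\Box$

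\medskip

Call a vertex \emph{bad} if it lies in more than $\alpha n^{k-1}$ crossing non-edges. By (2), there are $o(n)$ bad vertices, and we can greedily add crossing edges to $M$ until all of them are covered. The properties in (3) are preserved. Let $s=m+1-|M|$. Outside $V(M)$ there are $s+\sigma(M)\ge s$ vertices of $W$. By \eqref{R}, the number of vertices of $U$ outside $V(M)$ is
\[
n-k|M|-s-\sigma(M)\ge (k-1)s+r-\sigma(M)\ge(k-1)s.
\]
So there is a family $\mathcal P$ of $s$ disjoint crossing sets outside $V(M)$. Choose $\mathcal P$ to contain as many edges as possible. It remains to show that

\begin{itemize}
\item[(4)] every member of $\mathcal P$ is an edge.
\end{itemize}
Suppose that $e_1\in\mathcal P$ is not. List the vertices of each member of $\mathcal P$, starting with its vertex in $W$. For a sequence $e_2,\dots,e_k$ of distinct members of $\mathcal P\setminus\{e_1\}$, write $e_1,\dots,e_k$ as the rows of a $k\times k$ array. The $k$ cyclic diagonals of the array are disjoint crossing sets, each meeting every row. As $e_1$ has no bad vertex, at most $k\alpha n^{k-1}$ crossing non-edges meet $e_1$, and each of them is a diagonal for at most $(k-1)!$ sequences. There are $(s-1)\cdots(s-k+1)=\Omega(n^{k-1})$ sequences and $\alpha$ is small, so for some sequence all $k$ diagonals are edges. Replacing $e_1,\dots,e_k$ by these diagonals contradicts the choice of $\mathcal P$. $\Box$

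\medskip

Thus $M\cup\mathcal P$ is a matching of size $m+1$, a contradiction.
\end{proof}

\section{An absorbing set}

The absorbing method is due to R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS06,RRS09}. Our absorber is a chain of $r$ edges, and for $r=1$ it is the absorbing edge of \cite{RRS09}. Chang {\it et al.}\ \cite{CGHW} obtained the same bound on the number of uncovered vertices when $l\ge 2k/3$, and used the lattice method for smaller $l$. The chain works for all $l>k/2$.

\begin{lemma}\label{absorb}
For all $c,\gamma>0$ there exists $\eta>0$ such that the following holds for large $n$. Every $n$-vertex $k$-graph $H$ with $\delta_l(H)\ge cn^r$ has a set $Q$ of at most $\gamma n$ vertices such that, whenever $L\subseteq V(H)\setminus Q$ and $|L|\le\eta n$, some matching in $H[Q\cup L]$ misses fewer than $k+r$ vertices of $Q\cup L$.
\end{lemma}

\begin{proof}
An \emph{absorber} for a $(k+r)$-set $R$ is an $rk$-set $F$, disjoint from $R$, with $\nu(H[F])=r$ and $\nu(H[F\cup R])\ge r+1$.

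\begin{itemize}
\item[(1)] There exists $\beta=\beta(k,c)>0$ such that every $(k+r)$-set has at least $2\beta\binom n{rk}$ absorbers.
\end{itemize}
By double counting, every set of $j\le l$ vertices lies in $\Omega(n^{k-j})$ edges. This remains true if a bounded number of other vertices must be avoided. Write $R=S\cup P_0\cup\{y_1,\dots,y_r\}$ with $|S|=l$ and $|P_0|=r$. Always using new vertices, choose an edge $S\cup\{x_1,\dots,x_r\}$, and then for $i=1,\dots,r$ choose an $(l-1)$-set $T_i$ and an $r$-set $P_i$, in this order, such that
\[
e_i=P_{i-1}\cup\{y_i\}\cup T_i\qquad\text{and}\qquad f_i=\{x_i\}\cup T_i\cup P_i
\]
are edges. Each choice extends a set of size $l$ or $r+1\le l$, so there are $\Omega(n^{rk})$ outcomes. The edges $f_1,\dots,f_r$ are disjoint. Their union $F$ is an absorber for $R$, since $S\cup\{x_1,\dots,x_r\},e_1,\dots,e_r$ are disjoint edges in $F\cup R$. Each $F$ arises from at most $(rk)!$ outcomes. $\Box$

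\medskip

We may assume that $\gamma\le\beta/(rk)$. Let $t=\lfloor\gamma n/(rk)\rfloor$, and choose $F_1,\dots,F_t$ in turn, each uniformly among the $rk$-sets disjoint from the earlier ones. Fix $R$. At most $rk\gamma\binom n{rk}$ of the $rk$-sets meet the earlier ones, so by (1), $F_i$ is an absorber for $R$ with conditional probability at least $\beta$. If $N_R$ counts the $F_i$ that are absorbers for $R$, then $\E\,2^{-N_R}\le(1-\beta/2)^t\le e^{-\beta t/2}$. Markov's inequality gives $\P(N_R\le\beta t/2)\le(2/e)^{\beta t/2}$. There are at most $n^{k+r}$ sets $R$, so we can fix the $F_i$ with $N_R>\beta t/2$ for all $R$.

Let $Q$ be the union of those $F_i$ with $\nu(H[F_i])=r$, and cover each of them by $r$ disjoint edges. Put $\eta=\beta\gamma/(4rk)$, so that $\eta n\le\beta t/2$. Given $L$, repeat the following while $Q\cup L$ contains a set $R$ of $k+r$ uncovered vertices: take an unused $F_i$ that is an absorber for $R$, and replace its $r$ edges by $r+1$ disjoint edges in $F_i\cup R$. Each step lowers the number of uncovered vertices by $k$. Hence at most $|L|<N_R$ of the $F_i$ have been used at any time, and an unused absorber is always available.
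\end{proof}

\section{Fractional vertex covers}

A \emph{fractional vertex cover} assigns weights in $[0,1]$ to the vertices so that every edge has weight at least $1$. Its total weight may have to be much larger than the matching number. The next lemma says that this gap disappears if we may ignore a few edges.

A statement of this kind, with $o(n^k)$ exceptional edges, is \cite[Lemma 3.2]{CLZ}. We have not seen the proof below elsewhere. It starts from the Margulis--Russo formula \cite{Ru81}. The integral over $p$ of the weight $u(v)$ defined below is the Shapley value of $v$ in the game $X\mapsto\nu(G[X])$ (see Owen \cite{Ow72}), and the argument is in the spirit of the principle that values approximate prices in large markets \cite{AS74}.

\begin{lemma}\label{cover}
For every $\eta>0$ there exists $C$ such that every $n$-vertex $k$-graph $G$ has a weighting $w:V(G)\to[0,1]$ with $w(V(G))\le\nu(G)+\eta n$ and with $w(e)\ge1$ for all but at most $Cn^{k-1/2}$ edges $e$.
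\end{lemma}

\begin{proof}
We may assume that $\eta\le1/3$. Let $\rho=\eta/2$ and $V=V(G)$, and write $\nu(X)$ for $\nu(G[X])$. Let $X\subseteq V$ contain each vertex independently with probability $p$, and put
\[
D_v=\nu(X\cup\{v\})-\nu(X\setminus\{v\})\in\{0,1\},\qquad u(v)=\E D_v.
\]
If the vertices are given separate inclusion probabilities, then $\E\,\nu(X)$ is affine in the probability of $v$, with slope $\E D_v$. Hence $\frac{d}{dp}\E\,\nu(X)=u(V)$. Since $0\le\E\,\nu(X)\le\nu(G)\le n/3$, the mean value theorem lets us fix $p\in[\rho,1-\rho]$ such that

\begin{itemize}
\item[(1)] $u(V)\le\nu(G)/(1-2\rho)\le\nu(G)+\rho n$.
\end{itemize}

Order $V$ linearly. For an edge $e$ and $v\in e$, let $\cE_{e,v}$ be the event that $X$ contains all vertices of $e$ that precede $v$ and none that follow $v$. Then

\begin{itemize}
\item[(2)] $\sum_{v\in e}\E[D_v\mid\cE_{e,v}]\ge1$ for every edge $e$.
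\end{itemize}
Indeed, let $e$ have vertices $v_1<\dots<v_k$, and let $Y=X\setminus e$. The event $\cE_{e,v_i}$ is independent of $Y$, so
\[
\E[D_{v_i}\mid\cE_{e,v_i}]=\E\big[\nu(Y\cup\{v_1,\dots,v_i\})-\nu(Y\cup\{v_1,\dots,v_{i-1}\})\big].
\]
The sum over $i$ telescopes to $\E[\nu(Y\cup e)-\nu(Y)]$. This is at least $1$, because $e$ can be added to any matching in $Y$. $\Box$

\medskip

We now remove the conditioning by averaging over many edges. For $F\subseteq E(G)$, let $d_F(v)$ count the edges of $F$ through $v$, and put
\[
Z_v=\sum_{e\in F:\,v\in e}\frac{\mathbf 1_{\cE_{e,v}}}{\P(\cE_{e,v})}.
\]
Then $\E Z_v=d_F(v)$. As $0\le D_v\le1$, we have $\E[D_vZ_v]\le u(v)d_F(v)+\E|Z_v-\E Z_v|$. Summing (2) over $F$ and applying the Cauchy--Schwarz inequality, we get

\begin{itemize}
\item[(3)] $\displaystyle |F|\le\sum_{v\in V}\E[D_vZ_v]\le\sum_{e\in F}u(e)+\sum_{v\in V}\sqrt{\Var Z_v}$.
\end{itemize}
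Each term of $Z_v$ is at most $\rho^{-k}$, and two terms are independent unless their edges share a vertex other than $v$. At most $kn^{2k-3}$ ordered pairs of edges through $v$ do so. Hence $\Var Z_v\le k\rho^{-2k}n^{2k-3}$.

Take $F=\{e\in E(G): u(e)<1-\rho\}$. Then (3) gives $\rho|F|\le\sqrt k\,\rho^{-k}n^{k-1/2}$. Let $w=\min\{1,u+\rho\}$. Every edge outside $F$ has $w(e)\ge1$, and $w(V)\le\nu(G)+\eta n$ by (1).
\end{proof}

Next we show that weights with average at most $1/k$ cover nearly as many $r$-tuples as the indicator of an $(n/k)$-set only if they are concentrated on such a set. Without the term $b/(2k)$, the inequality below follows from Frankl's theorem \cite{Fr13} (see \cite{LMS17}). It is then also a case of Feige's inequality, which was proved in 2026 by Fu, Han, Wang, Yan, Zhang, and Zhou and by Nie and Wei; see \cite{MS26} for the history and a short proof, and \cite{CLZ} for the equality case. As in \cite{Fr13}, we count only the tuples with at most one heavy vertex.

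\begin{lemma}\label{weights}
Let $V$ be an $n$-set with $k\mid n$, and let $x:V\to[0,1]$ satisfy $x(V)\le n/k$. Let $A$ consist of $qn$ vertices of smallest weight, and let $b=x(A)/|A|$. If $v_1,\dots,v_r$ are independent uniformly random elements of $V$, then
\[
\P\big(x(v_1)+\dots+x(v_r)<1\big)\ge q^r+\frac b{2k}.
\]
\end{lemma}

\begin{proof}
If $b=0$, it is enough that all $v_i$ lie in $A$ with probability $q^r$. So assume that $b>0$. Let $X_1,\dots,X_r$ be the weights of uniformly random vertices of $A$, and let $Y$ be the weight of a uniformly random vertex of $V\setminus A$, all independent. Let $\theta$ be the least weight in $V\setminus A$. Then $X_i\le\theta\le Y$, and $x(V)\le n/k$ gives
\[
\theta\le\E Y\le1-(k-1)b.
\]
In particular $\theta<1$ and $(r-1)b\le(1-\theta)/2$. Put $z=b/(1-\theta)\ge b$. By Markov's inequality for the square of the sum,
\[
\P(X_1+\dots+X_r\ge1)\le r\theta b+r(r-1)b^2\le rb\,\frac{1+\theta}2\le\frac{rz}2.
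\]
The variable $1-Y-X_2-\dots-X_r$ is at most $1-\theta$ and has mean at least $(k-1)b-(r-1)b=lb$. Therefore
\[
\P(Y+X_2+\dots+X_r<1)\ge lz.
\]
Counting the outcomes with no $v_i$ outside $A$ and those with exactly one, we find that the probability in the lemma is at least
\[
q^r\left(1-\frac{rz}2\right)+\frac rk\,q^{r-1}lz=q^r+q^rrz\left(\frac l{k-1}-\frac12\right).
\]
Finally, $q^r\ge1-r/k\ge1/2$, and $l/(k-1)-1/2\ge1/k$ because $2l\ge k+1$.
\end{proof}

\section{Almost perfect matchings}

The two preceding lemmas yield either an almost perfect matching or a large sparse set. To pass from edges to $r$-tuples, we subtract the least weight and rescale, as Alon {\it et al.}\ \cite{AFHRRS12} do for exact covers.

\begin{lemma}\label{almost}
Let $\gamma,\eta>0$, and let $n$ be a sufficiently large multiple of $k$. Let $G$ be an $n$-vertex $k$-graph in which every $l$-set lies in at most $(q^r+\gamma)n^r/r!$ non-edges. Then some matching in $G$ misses at most $\eta n$ vertices, or some set of $qn$ vertices spans at most $3k\gamma n^k$ edges.
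\end{lemma}

\begin{proof}
Let $V=V(G)$ and $\rho=\eta/(3k)$. If the first alternative fails, then $\nu(G)<n/k-3\rho n$. Lemma~\ref{cover} gives $w:V\to[0,1]$ with $w(V)<n/k-2\rho n$ and with $w(e)\ge1$ for all but $o(n^k)$ edges. Let $K$ consist of $\lceil\rho n\rceil$ vertices of smallest weight, and raise all weights in $K$ to the largest of them, say $a$. Now $w\ge a$ everywhere and $an\le w(V)<n/k$. So we may define
\[
x(v)=\min\left\{1,\frac{w(v)-a}{1-ka}\right\}\in[0,1].
\]
Then $x$ vanishes on $K$, $x(V)\le n/k$, and $x(e)\ge1$ for every edge with $w(e)\ge1$. Thus $F=\{e\in E(G):x(e)<1\}$ has size $o(n^k)$.

Since $K$ has $\Omega(n^l)$ subsets of size $l$, one of them, say $S$, lies in only $o(n^r)$ edges of $F$. Let $A$, $b$, and $v_1,\dots,v_r$ be as in Lemma~\ref{weights}. With probability $1-o(1)$, the $v_i$ are distinct and lie outside $S$. If in addition $x(v_1)+\dots+x(v_r)<1$, then $S\cup\{v_1,\dots,v_r\}$ is a non-edge or belongs to $F$, because $x(S)=0$. Hence
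\[
q^r+\frac b{2k}\le\P\big(x(v_1)+\dots+x(v_r)<1\big)\le q^r+\gamma+o(1),
\]
and so $b\le2k\gamma+o(1)$. Every edge outside $F$ has $x$-weight at least $1$, so
\[
e(G[A])\le|F|+x(A)\,n^{k-1}\le(b+o(1))n^k\le3k\gamma n^k.\qedhere
\]
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
We first arrange that \eqref{R} holds, by the padding argument of \cite{CGHW}. If $n\ge k(m+2)+r$, add a new vertex, make every $k$-set through it an edge, and increase $m$ by $1$. This changes neither $n-m$ nor the set of non-edges, so \eqref{D} is preserved. It lowers $n-k(m+1)$ by $k-1$ and raises the matching number by at most $1$. Repeating this step, we may assume \eqref{R}. In particular, $\delta_l(H)\ge cn^r$ for some $c=c(k)>0$.

Take $\varepsilon$ from Lemma~\ref{extremal}, and choose $\gamma>0$ small in terms of $\varepsilon$ and $k$. Below, the constants in $O(\cdot)$ depend only on $k$. Let $\eta$ and $Q$ be given by Lemma~\ref{absorb}. Delete $Q$ and fewer than $k$ further vertices from $H$ to obtain an induced subgraph $G$ whose order $N$ is divisible by $k$. Then $N\ge(1-2\gamma)n$. By \eqref{D}, each $l$-set lies in at most
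\[
(qn+O(1))^r/r!\le(q^r+O(\gamma))N^r/r!
\]
non-edges of $G$. Apply Lemma~\ref{almost} to $G$, with this $O(\gamma)$ in place of $\gamma$ and $\eta/2$ in place of $\eta$.

Suppose that some matching $M$ in $G$ misses at most $\eta N/2$ vertices of $G$. Then the set $L=V(H)\setminus(Q\cup V(M))$ has size at most $\eta n$. Adding to $M$ the matching in $H[Q\cup L]$ given by Lemma~\ref{absorb}, we cover more than $n-k-r\ge km$ vertices. So $\nu(H)\ge m+1$.

Otherwise, some set of $qN$ vertices spans $O(\gamma)n^k$ edges. Since $0\le n-m-qN=O(\gamma)n$, it extends to an $(n-m)$-set $A$ with $e(H[A])=O(\gamma)n^k$. This is at most $\varepsilon n^k$ by the choice of $\gamma$, so Lemma~\ref{extremal} gives $\nu(H)\ge m+1$.
\end{proof}

The proof of Lemma~\ref{cover} also yields the form of the Frankl--R\"odl theorem used in \cite{LYY}, which explains why no nibble is needed. Suppose that every vertex of $G$ has degree between $(1-\tau)D$ and $(1+\tau)D$, where $D>0$ and $0<\tau<1$, and that every pair has degree at most $\tau D$. Take $F=E(G)$ in that proof. Then $\Var Z_v\le2k\rho^{-2k}\tau D^2$, so (1) and (3) there give
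\[
(1-\tau)\frac nk\le(1+\tau)\big(\nu(G)+\rho n\big)+\rho^{-k}\sqrt{2k\tau}\,n.
\]
Choosing first $\rho$ and then $\tau$ small, we obtain a matching that misses an arbitrarily small fraction of the vertices.

\end{document}
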